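\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm,a4paper]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[]{Strong order $1/2$ from monotonicity: tamed schemes for McKean--Vlasov Equations with Common Noise and irregular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We prove that the monotonicity condition which makes a stochastic differential equation (SDE) well-posed also gives the classical strong rate of the Euler scheme. For particle systems associated with McKean--Vlasov equations with common noise, we assume only monotonicity, coercivity, polynomial growth and moments of the initial value. The drift and the interaction may be discontinuous, and the diffusion coefficients may be degenerate and not locally Lipschitz. The tamed Euler scheme with $n$ steps then has $L^p$-error $O(n^{-1/2}\log^2 n)$, uniformly in the dimension and in the number of particles. The logarithm disappears if the drift is H\"older continuous with any positive exponent, or of subgradient type. The order $1/2$ is optimal. The result appears to be new for ordinary SDEs too, where the known order for monotone drift and degenerate noise is $1/4$. The main step is a dimension-free bound on the quadratic covariation between an It\^o process and its image under an arbitrary monotone map.
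\end{abstract}
\maketitle

\section{Introduction}

A McKean--Vlasov equation with common noise is an equation of the form
\begin{equation}\label{eq:MV}
X_t=X_0+\int_0^t b\big(X_s,\mathcal L^1(X_s)\big)ds+\int_0^t\sigma\big(X_s,\mathcal L^1(X_s)\big)dW_s+\int_0^t\sigma^0\big(X_s,\mathcal L^1(X_s)\big)dW^0_s .
\end{equation}
Here $X$ takes values in $\R^d$, the Wiener processes $W$ and $W^0$ are independent, and $\mathcal L^1(X_s)$ is the law of $X_s$ given $W^0$. To simulate \eqref{eq:MV}, one discretises in time the particle system
\begin{equation}\label{eq:IPS}
dX^{i,N}_t=b\big(X^{i,N}_t,\mu^N_t\big)dt+\sigma\big(X^{i,N}_t,\mu^N_t\big)dW^i_t+\sigma^0\big(X^{i,N}_t,\mu^N_t\big)dW^0_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t}.
\end{equation}

Outside the globally Lipschitz setting, the basic hypothesis is the monotonicity condition
\begin{multline}\label{eq:pointwise}
2(x-\bar x)\cdot\big(b(x,\mu)-b(\bar x,\bar\mu)\big)+(p_1-1)|\sigma(x,\mu)-\sigma(\bar x,\bar\mu)|^2\\
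+(p_1-1)|\sigma^0(x,\mu)-\sigma^0(\bar x,\bar\mu)|^2\le L\big\{|x-\bar x|^2+\W^2(\mu,\bar\mu)\big\}.
\end{multline}
For ordinary SDEs, monotonicity, coercivity and continuity give well-posedness \cite{GK} and convergence of the Euler scheme without a rate \cite{Kry}. Kumar, Neelima, Reisinger and Stockinger \cite{KNRS} proved well-posedness and propagation of chaos for \eqref{eq:MV} under conditions of this kind. To obtain order $1/2$ for a tamed Euler scheme, they took $p_1>2$ and added the polynomial Lipschitz condition
\begin{equation}\label{eq:polyLip}
|b(x,\mu)-b(\bar x,\bar\mu)|\le L\big\{(1+|x|+|\bar x|)^{\rho}|x-\bar x|+\W(\mu,\bar\mu)\big\}.
\end{equation}
A condition of type \eqref{eq:polyLip} is also behind the order $1/2$ results in \cite{HMS,HJK,Sab,RES}. For recent work on the long-time error with common noise, see \cite{ZS}.

This leaves a gap between the equations that can be solved and those that are known to be approximable at the classical rate. For a drift that is merely monotone, Gy\"ongy \cite{Gyo} obtained every almost sure order below $1/4$. Eisenmann, Kov\'acs, Kruse and Larsson \cite{EKKL} obtained mean-square order $1/4$ for the backward Euler scheme, allowing a multi-valued drift. Both works take a (locally) Lipschitz diffusion coefficient. To our knowledge, $1/4$ is the best order available in this generality. Better rates for irregular drifts use the regularising effect of the noise. They require uniform ellipticity \cite{DGL}, or a piecewise Lipschitz drift and a noise that does not vanish at the discontinuities \cite{MGY}. A mean-field version of the latter setting is studied in \cite{LRS}. Some structure is necessary, since smooth bounded coefficients can lead to arbitrarily slow strong convergence \cite{JMY}.

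We show that \eqref{eq:polyLip} can be replaced by the growth bound that it implies. The results are as follows.
\begin{itemize}
\item The tamed Euler scheme of \cite{KNRS} approximates \eqref{eq:IPS} with $L^p$-error $O(n^{-1/2}\log^2n)$, without any continuity of the drift or non-degeneracy of the noise. The constant does not depend on $N$ or on the dimensions. Only an averaged form of \eqref{eq:pointwise} is needed, and it allows discontinuous interaction kernels (see Theorem \ref{thm:main}).
\item The error is $O(n^{-1/2})$ if the drift is H\"older continuous with any exponent, or of subgradient type (see Theorem \ref{thm:main}). No method using the same Brownian increments has a higher order (see Example 4).
\item For ordinary SDEs with a locally monotone drift and a locally Lipschitz diffusion coefficient, the almost sure order $1/4$ of \cite{Gyo} improves to $1/2$, both up to an arbitrarily small loss (see Corollary \ref{cor:local}).
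\end{itemize}

To explain the argument, consider an ordinary SDE and write its drift as $Lx-A(x)$ with $A$ monotone. Apart from harmless terms, the squared error of a scheme with step $h$ is bounded by the time average of
\[
E\,\ip{X_{t+h}-X_t}{A(X_{t+h})-A(X_t)} .
\]
The Cauchy--Schwarz inequality bounds this by a multiple of $h^{1/2}$, which is the origin of the order $1/4$. We prove that the average is $O(h\log^4(1/h))$. The sum of these terms over a grid approximates the quadratic covariation of $X$ and $A(X)$, which was studied for Brownian motion in \cite{FPS}. If $A$ is a gradient, it can be controlled by the increments of a convex potential. A general monotone map has no potential, and we use instead its line integrals along Gaussian rays. These are exactly additive in time when the coefficients are frozen. Moreover, monotonicity allows a ray to be displaced in \emph{any} direction, including those in which there is no noise, if it is made slightly longer. Together, these two facts compare the scales $h$ and $2h$. Passing through dyadic scales is familiar from the stochastic sewing lemma \cite{Le}, although that lemma is not used here.

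We treat time-independent coefficients, and we do not know whether the logarithm can always be removed. Reflection at the boundary of a convex set, for which see \cite{Slo}, is excluded by the growth condition.

Section \ref{sec:cov} contains the covariation bound. Section \ref{sec:abs} turns it into an error estimate for Euler-type schemes in a Euclidean space of arbitrary dimension. Section \ref{sec:tamed} applies this estimate to \eqref{eq:IPS}, and Section \ref{sec:ex} gives examples. Each section begins with the assumptions that it uses.

\subsection*{Probabilistic framework}\hfill\\
We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions. It carries independent $(\mathcal F_t)$-Wiener processes $W^0,W^1,W^2,\dots$, where $W^0$ has dimension $m^0$ and the others have dimension $m$. The initial values $X^i_0$ are $\mathcal F_0$-measurable independent copies of $X_0$. For \eqref{eq:MV} itself, which reappears only in Corollary \ref{cor:MV}, we use the product space of \cite{KNRS}. After a change of time scale, the horizon is $T=1$. Given the number of steps $n$, we put $\kappa(s)=\lfloor ns\rfloor/n$.

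\subsection*{Notations}\hfill\\
Throughout, $H$ is a finite-dimensional Euclidean space with inner product $\ip{\cdot}{\cdot}$, and $B$ is an $\R^k$-valued $(\mathcal F_t)$-Wiener process. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. The letter $Z$ denotes a standard Gaussian vector in $\R^k$ independent of everything else, and $E_Z$ is integration over $Z$ alone. We write $\W$ for the Wasserstein distance on $\mathcal P_2(\R^d)$, and $\mu^x=N^{-1}\sum_i\delta_{x^i}$ for $x\in(\R^d)^N$. Constants $K$ may differ between occurrences. They never depend on $n$ or $N$ and, outside the two corollaries, they do not depend on any dimension.

\subsection*{Auxiliary Lemmas}\hfill\\
The first lemma is due to Garsia.

\begin{lem}[\cite{Gar}]\label{lem:garsia}
Let $0=U_0\le U_1\le\dots\le U_n$ be adapted to a filtration $(\mathcal G_j)$. Suppose that $\zeta\ge0$ satisfies $E[U_n-U_{j-1}\mid\mathcal G_j]\le E[\zeta\mid\mathcal G_j]$ for $1\le j\le n$. Then $\|U_n\|_r\le r\|\zeta\|_r$ for all $r\ge1$.
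\end{lem}

The second is a variant of the stochastic Gronwall lemma, compare \cite{Sch}, in which the forcing term may change sign.

\begin{lem}\label{lem:gronwall}
Let $2\le p<q$ and $C\ge0$. Let $e_t=\int_0^tv_sds+\int_0^t\Gamma_sdB_s$ be an It\^o process in $H$ such that
\[
2\ip{e_s}{v_s}+(q-1)|\Gamma_s|^2\le C|e_s|^2+r_s,
\]
where $r$ is a real progressively measurable process with integrable paths. Then, with $K=K(p,q,C)$,
\[
\Big\|\sup_{t\le1}|e_t|\Big\|_p^2+\Big\|\int_0^1|\Gamma_s|^2ds\Big\|_{p/2}\le K\Big\|\sup_{t\le1}\int_0^tr_sds\Big\|_{p/2}.
\]
\end{lem}

\begin{proof}
Put $R_t=\int_0^tr_sds$, and let a star denote the running supremum. For $\varepsilon>0$, the process $U=\varepsilon+|e|^2+R^*-R$ satisfies $U\ge\varepsilon+|e|^2$ and
\[
dU\le\big(CU-(q-2)|\Gamma|^2\big)dt+dR^*+2\ip{e}{\Gamma dB}.
\]
By stopping, we may assume that $U$ and $\int|\Gamma|^2ds$ are bounded. Let $c_t=\exp(-pCt/2)$. Since $d[U]\le4U|\Gamma|^2dt$, It\^o's formula gives
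\[
d(cU^{p/2})+\tfrac p2(q-p)\,cU^{p/2-1}|\Gamma|^2dt\le\tfrac p2\,cU^{p/2-1}dR^*+p\,cU^{p/2-1}\ip{e}{\Gamma dB}.
\]
Put $J=\varepsilon^{p/2}+E[(U_1^*)^{p/2-1}R_1^*]$. Taking expectations shows that $E\int_0^1U^{p/2-1}|\Gamma|^2dt\le KJ$. Taking the supremum first, and using the Burkholder--Davis--Gundy (BDG) inequality, we then get
\[
E(U_1^*)^{p/2}\le KJ+K\big(E(U_1^*)^{p/2}\big)^{1/2}J^{1/2}.
\]
By Young's inequality, $E(U_1^*)^{p/2}\le K\varepsilon^{p/2}+KE(R_1^*)^{p/2}$. Letting $\varepsilon\to0$ bounds the first term in the statement. The second is bounded by applying the BDG and Young inequalities to
\[
(q-2)\int_0^1|\Gamma_s|^2ds\le C\sup_{t\le1}|e_t|^2+R_1^*+2\int_0^1\ip{e_s}{\Gamma_sdB_s}.\qedhere
\]
\end{proof}

\section{Monotone Maps along It\^o Processes}\label{sec:cov}

In this section, we prove the covariation bound, Theorem \ref{thm:cov}. Let $A:H\to H$ be Borel and monotone, that is, $\ip{x-y}{A(x)-A(y)}\ge0$ for all $x,y\in H$. Let
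\[
X_t=X_0+\int_0^t\beta_sds+\int_0^t\gamma_sdB_s,\qquad 0\le t\le\tau,
\]
be an It\^o process in $H$, where $\tau\in\{1/n,2/n,\dots,1\}$. Let $a$ be a progressively measurable process in $H$, and put
\[
D_{t,s}=\ip{X_s-X_t}{a_s-A(X_t)},\qquad t\le s.
\]
The main case is $a_s=A(X_s)$. Other choices are needed when the drift is discontinuous.

\begin{assumption}\label{as:rel}
For all $t\le s\le\tau$ and $y\in H$, we have $\ip{X_s-y}{a_s-A(y)}\ge0$ and $|\gamma_s-\gamma_t|^2\le2D_{t,s}$.
\end{assumption}

\begin{assumption}\label{as:int}
There are a Borel function $V\ge|A|^2$ and a random variable $\Xi$ such that
\[
|X_t|^2+|\beta_t|^2+|\gamma_t|^2+|a_t|^2+E_ZV(X_t+r\gamma_tZ)\le\Xi\qquad\text{for all }t\le\tau,\ r\in[0,3].
\]
\end{assumption}

We also consider two optional conditions, with constants $K_0>0$ and $\alpha\in[0,1)$.
\begin{itemize}
\item[(H$_\alpha$)] For all $x,y\in H$ and $h\in(0,1]$, $\ |A(x)-A(y)|^2\le K_0h^\alpha\big(V(x)+V(y)+h^{-1}|x-y|^2\big)$.
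\item[(G)] $A=A_0+A_1$, where $A_0(x)\in\partial\varphi(x)$ for a convex function $\varphi:H\to\R$, and $A_1$ is $K_0$-Lipschitz.
\end{itemize}
Note that (H$_0$) always holds with $K_0=2$. We set
\begin{equation}\label{eq:ell}
\ell_n=\begin{cases}1,&\text{if (G) holds, or (H$_\alpha$) holds with }\alpha>0,\\(1+\log n)^2,&\text{otherwise.}\end{cases}
\end{equation}
In this section, $K$ depends only on $\alpha$ and $K_0$.

All these hypotheses are preserved if $X,\beta,\gamma,a$ are multiplied by $\lambda>0$ and $A,V,\Xi$ are replaced by $\lambda A(\cdot/\lambda)$, $\lambda^2V(\cdot/\lambda)$, $\lambda^2\Xi$. In the four lemmas below, Assumptions \ref{as:rel} and \ref{as:int} and (H$_\alpha$) are in force, and we normalise $E\,\Xi=1$.

For $x\in H$, a linear map $c:\R^k\to H$ and $s\ge0$, define
\begin{equation}\label{eq:g}
g(x,c;s)=\int_0^{\sqrt s}E_Z\ip{cZ}{A(x+rcZ)-A(x)}\,dr,\qquad g_t(s)=E\,g(X_t,\gamma_t;s).
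\end{equation}
By monotonicity, the inner product is non-negative and non-decreasing in $r$. Hence $r\mapsto g(x,c;r^2)$ is non-negative, non-decreasing and convex. In particular,
\begin{equation}\label{eq:convex}
g\big(x,c;(1+\eta)^2h\big)\le g(x,c;h)+\eta\,g(x,c;4h),\qquad \eta\in(0,1].
\end{equation}
Since $Z$ is centred, the term $A(x)$ in \eqref{eq:g} contributes nothing. Assumption \ref{as:int} therefore gives
\begin{equation}\label{eq:trivial}
0\le g_t(s)\le\sqrt s,\qquad s\le9.
\end{equation}
We write $\bar X_{t,v}=X_t+\gamma_t(B_{t+v}-B_t)$ for the process with frozen diffusion coefficient and no drift.

\begin{lem}[\textbf{Additivity}]\label{lem:add}
If $t+v\le\tau$ and $v+s\le9$, then $E\,g(\bar X_{t,v},\gamma_t;s)=g_t(v+s)-g_t(v)$.
\end{lem}

\begin{proof}
Let $B'$ be a Wiener process independent of $(X_t,\gamma_t)$. Substituting $r=\sqrt u$ in \eqref{eq:g}, we obtain
\begin{align*}
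g_t(s)&=\int_0^s\frac1{2u}E\ip{\gamma_tB'_u}{A(X_t+\gamma_tB'_u)}\,du,\\
E\,g(\bar X_{t,v},\gamma_t;s)&=\int_0^s\frac1{2u}E\ip{\gamma_t(B'_{v+u}-B'_v)}{A(X_t+\gamma_tB'_{v+u})}\,du .
\end{align*}
Now $E[B'_{v+u}-B'_v\mid B'_{v+u}]=\frac u{v+u}B'_{v+u}$. So the second integrand at $u$ equals the first integrand at $v+u$.
\end{proof}

For $h\in(0,1]$, let $\mathcal T_h=\{jh:j=0,1,\dots\}\cap[0,\tau)$. This set has at most $2/h$ elements. For $t\in\mathcal T_h$, put
\[
d_t=\sup_sE\,D_{t,s},\qquad\delta_t=\sup_s\|\gamma_s-\gamma_t\|_2,\qquad\varepsilon_t=h+\sqrt h\,\delta_t,
\]
where $s$ ranges over $[t,(t+h)\wedge\tau]$. For such $s$, It\^o's isometry and Assumption \ref{as:rel} give
\begin{equation}\label{eq:eps}
\|X_s-\bar X_{t,s-t}\|_2\le\varepsilon_t\le h+\sqrt{2hd_t}.
\end{equation}

\begin{lem}\label{lem:onestep}
For $t\in\mathcal T_h$, we have $d_t\le2g_t(9h)+40h$.
\end{lem}

\begin{proof}
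Fix $s\in[t,(t+h)\wedge\tau]$. Write $X_s-X_t=u+w$ with $u=\gamma_t(B_s-B_t)$, and let $y=X_t+2u$. By Assumption \ref{as:rel}, $\ip{w-u}{a_s-A(y)}\ge0$. Therefore
\[
D_{t,s}\le\ip{u}{A(X_t+2u)-A(X_t)}+|w|\big(|a_s-A(y)|+|a_s-A(X_t)|\big).
\]
The first term is at most $\int_2^3\ip{u}{A(X_t+ru)-A(X_t)}dr$, whose expectation is at most $g_t(9h)$. By \eqref{eq:eps},
\[
d_t\le g_t(9h)+4\varepsilon_t\le g_t(9h)+20h+d_t/2 .
\]
Since $0\le D_{t,s}\le4\Xi$, the number $d_t$ is finite, and the claim follows.
\end{proof}

The next lemma is the central step. It passes between the true and the frozen process in both directions, and for $\alpha=0$ it needs no continuity of $A$.

\begin{lem}[\textbf{Displacement of Rays}]\label{lem:ray}
Let $\eta\in(0,1]$, $t\in\mathcal T_h$ and $i\in\{0,\dots,8\}$. If $t+ih<\tau$, then
\begin{equation}\label{eq:I}
g_t((i+1)h)-g_t(ih)\le g_{t+ih}(h)+\eta\,g_{t+ih}(4h)+K\eta^{-1}h^{\alpha/2}\sum_{0\le j<i}\varepsilon_{t+jh}.
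\end{equation}
If $t+h<\tau$, then
\begin{equation}\label{eq:II}
g_t(h)+g_{t+h}(h)\le g_t(2h)+\eta\,g_t(5h)+K\eta^{-1}h^{\alpha/2}\varepsilon_t .
\end{equation}
\end{lem}

\begin{proof}
Let $(x,c)$ and $(x',c')$ be the two pairs $(X_{t+ih},\gamma_{t+ih})$ and $(\bar X_{t,ih},\gamma_t)$, in either order. Put $u=\sqrt h\,cZ$, $u'=\sqrt h\,c'Z$ and $\Delta=|x-x'|+|u-u'|$. By It\^o's isometry and the triangle inequality,
\begin{equation}\label{eq:Delta}
\|\Delta\|_2\le ih+(\sqrt{ih}+\sqrt h)\sum_{j<i}\delta_{t+jh}\le4\sum_{j<i}\varepsilon_{t+jh}.
\end{equation}
For $r\in[0,1]$, we compare the point $y'_r=x'+ru'$ on one ray with the point $y_r=x+(r+\eta)u$, which lies a little further along the other. Then $|y_r-y'_r-\eta u|\le\Delta$. So $\ip{y_r-y'_r}{A(y_r)-A(y'_r)}\ge0$ implies
\[
\ip{u}{A(y'_r)}\le\ip{u}{A(y_r)}+\eta^{-1}\Delta\,|A(y_r)-A(y'_r)| .
\]
Using also $|u-u'|\le\Delta$, we obtain
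\begin{multline}\label{eq:pointray}
\ip{u'}{A(y'_r)-A(x')}\le\ip{u}{A(y_r)-A(x)}+\ip{u}{A(x)-A(x')}\\
+\eta^{-1}\Delta\big(|A(y_r)-A(y'_r)|+|A(y'_r)-A(x')|\big).
\end{multline}

Each of the points $x,x',y_r,y'_r$ has the law of $X_s+\lambda\gamma_sZ$ for some $s$ and some $\lambda\in[0,3]$. Hence the expectation of $V$ at each of them is at most $1$. Each is also within $K\sqrt h$ of $X_t$ in $L^2$. By (H$_\alpha$), the last bracket in \eqref{eq:pointray} has $L^2$-norm at most $Kh^{\alpha/2}$. The term $\ip{u}{A(x)-A(x')}$ has mean zero, because $Z$ is independent of $(x,x',c)$.

Now integrate \eqref{eq:pointray} over $r\in[0,1]$ and take expectations. The left side gives $E\,g(x',c';h)$. The first term on the right gives at most $E\,g(x,c;(1+\eta)^2h)$, because the integrand in \eqref{eq:g} is non-negative. By \eqref{eq:convex} and \eqref{eq:Delta},
\[
E\,g(x',c';h)\le E\,g(x,c;h)+\eta\,E\,g(x,c;4h)+K\eta^{-1}h^{\alpha/2}\sum_{j<i}\varepsilon_{t+jh}.
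\]
By Lemma \ref{lem:add}, the choice $x'=\bar X_{t,ih}$ gives \eqref{eq:I}. The opposite choice with $i=1$ gives \eqref{eq:II}.
\end{proof}

We now sum over the grid. Define
\[
Q(h)=1+\sum_{t\in\mathcal T_h}g_t(h),\qquad Q^*(h)=1+\sum_{t\in\mathcal T_h}g_t(9h),\qquad\mathcal E(h)=\sum_{t\in\mathcal T_h}\varepsilon_t .
\]
The first two quantities are finite by \eqref{eq:trivial}.

\begin{lem}[\textbf{Comparison of Scales}]\label{lem:scales}
For $h\le1$, we have $Q^*(h)\le KQ(h)$ and $\mathcal E(h)\le KQ(h)^{1/2}$. For $h\le1/2$,
\begin{equation}\label{eq:rec}
Q(h)^{1/4}\le Q(2h)^{1/4}+Kh^{\alpha/4}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:eps}, Lemma \ref{lem:onestep} and the Cauchy--Schwarz inequality, $\mathcal E(h)\le KQ^*(h)^{1/2}$. Take $\eta=1/18$ and sum \eqref{eq:I} over $i=0,\dots,8$ and over those $t\in\mathcal T_h$ with $t+8h<\tau$. At most $8$ grid points remain, and for them we use \eqref{eq:trivial}. This gives
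\[
Q^*(h)\le24+9Q(h)+\tfrac12Q^*(h)+KQ^*(h)^{1/2}.
\]
The first two claims follow by Young's inequality.

Next, sum \eqref{eq:II} over $t\in\mathcal T_{2h}$ with $t+h<\tau$. If the last point of $\mathcal T_{2h}$ is left out, use $g_t(h)\le g_t(2h)$ there. For every $\eta\in(0,1]$, we get
\begin{equation}\label{eq:rec0}
Q(h)\le Q(2h)+\eta\,Q^*(h)+K\eta^{-1}h^{\alpha/2}\mathcal E(h).
\end{equation}
With $\eta=h^{\alpha/4}Q(h)^{-1/4}$, the first two claims yield
\[
Q(h)\le Q(2h)+Kh^{\alpha/4}Q(h)^{3/4}.
\]
If $Q(h)\le Q(2h)$, then \eqref{eq:rec} is clear. Otherwise, it follows on dividing by $Q(h)^{3/4}$.
\end{proof}

We can now state and prove the covariation bound.

\begin{thm}[\textbf{Covariation Bound}]\label{thm:cov}
Under Assumptions \ref{as:rel} and \ref{as:int}, for every $r\ge1$,
\[
\Big\|\int_0^\tau D_{\kappa(s),s}\,ds\Big\|_r\le Kr\,\|\Xi\|_r\,\frac{\ell_n^2}{n}.
\]
In the general case $\ell_n=(1+\log n)^2$, the constant $K$ is absolute.
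\end{thm}

\begin{proof}
Let $h=1/n$. We begin with $r=1$ and normalise $E\,\Xi=1$. By Lemmas \ref{lem:onestep} and \ref{lem:scales},
\[
E\int_0^\tau D_{\kappa(s),s}\,ds\le h\sum_{t\in\mathcal T_h}d_t\le KhQ(h),
\]
so we must show that $Q(h)\le K\ell_n^2$. Choose $J$ with $2^Jh\in(1/2,1]$. Then $Q(2^Jh)\le3$ by \eqref{eq:trivial}, and \eqref{eq:rec} gives
\[
Q(h)^{1/4}\le3^{1/4}+K\sum_{0\le j<J}(2^jh)^{\alpha/4}.
\]
The sum is at most $\log_2n$ if $\alpha=0$, and at most $K$ if $\alpha>0$.

Under (G), we may assume that $A_1(0)=0$. Then $\|A_0(X_t+\lambda\gamma_tZ)\|_2\le K$ for $\lambda\le3$. Use the identity $\int_0^1\ip{u}{A_0(x+ru)}dr=\varphi(x+u)-\varphi(x)$, then the subgradient inequality at $\bar X_{t,h}$ and \eqref{eq:eps}, to obtain
\[
g_t(h)\le E\big[\varphi(\bar X_{t,h})-\varphi(X_t)\big]+Kh\le E\big[\varphi(X_{t+h})-\varphi(X_t)\big]+K\varepsilon_t .
\]
The sum over $t\in\mathcal T_h$ telescopes, and $\varphi(X_\tau)-\varphi(X_0)\le\ip{A_0(X_\tau)}{X_\tau-X_0}$. Hence $Q(h)\le K+K\mathcal E(h)\le KQ(h)^{1/2}$, and so $Q(h)\le K$. This settles the case $r=1$.

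For general $r$, let $U_j=\int_0^{jh}D_{\kappa(s),s}ds$ for $0\le j\le n\tau$. Take $G\in\mathcal F_{jh}$ with $P(G)>0$. Apply the case $r=1$ to the process restarted at time $jh$, under the measure $P(\cdot\mid G)$. This gives
\[
E\big[\mathbf 1_G(U_{n\tau}-U_j)\big]\le Kh\ell_n^2\,E[\mathbf 1_G\Xi].
\]
Also $0\le U_j-U_{j-1}\le4h\Xi$. So Lemma \ref{lem:garsia} applies with $\mathcal G_j=\mathcal F_{jh}$ and $\zeta=Kh\ell_n^2\,\Xi$.
\end{proof}

\begin{rem}\label{rem:lip}
If $|\gamma_s-\gamma_t|\le K_0|X_s-X_t|$, then $\mathcal E(h)\le K$. The choice $\eta=Q(h)^{-1/2}$ in \eqref{eq:rec0} then gives $Q(h)^{1/2}\le Q(2h)^{1/2}+K$. Thus, for globally Lipschitz diffusion coefficients, $(1+\log n)^2$ can be replaced by $1+\log n$ here and in all the results below.
\end{rem}

\section{Euler-type Schemes for Monotone Equations}\label{sec:abs}

In this section, we derive an error bound for the equation
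\begin{equation}\label{eq:SDE}
dX_t=f(X_t)dt+\Sigma(X_t)dB_t
\end{equation}
in $H$. The constants do not depend on $\dim H$ or $k$, which will give uniformity in the number of particles.

\begin{assumption}\label{as:absmon}
The maps $f$ and $\Sigma$ are Borel and locally bounded. For some $p_1>2$ and $L>0$,
\begin{equation}\label{eq:absmon}
2\ip{x-y}{f(x)-f(y)}+(p_1-1)|\Sigma(x)-\Sigma(y)|^2\le2L|x-y|^2,\qquad x,y\in H.
\end{equation}
\end{assumption}

This forces $\Sigma$ to be continuous, but not $f$. As usual for discontinuous drifts, put
\[
\mathbf F(x)=\bigcap_{\varepsilon>0}\overline{\operatorname{conv}}\,\{f(y):|y-x|<\varepsilon\}.
\]
A \emph{solution} of \eqref{eq:SDE} is a continuous adapted process with $dX_t=\beta_tdt+\Sigma(X_t)dB_t$, where $\beta$ is progressively measurable and $\beta_t\in\mathbf F(X_t)$ almost everywhere. The graph of $\mathbf F$ is closed and contains that of $f$. So we may redefine $\beta$ on a null set and assume that $\beta_t\in\mathbf F(X_t)$ everywhere. Every classical solution is a solution in this sense, and the two notions agree when $f$ is continuous.

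Inequality \eqref{eq:absmon} is affine in the values of $f$, the map $f$ is locally bounded, and $\Sigma$ is continuous. Hence \eqref{eq:absmon} remains true when $f(x)$ and $f(y)$ are replaced by any elements of $\mathbf F(x)$ and $\mathbf F(y)$. This has two consequences. First, solutions are pathwise unique, by It\^o's formula and Gronwall's lemma. Second, every solution satisfies Assumption \ref{as:rel} with
\begin{equation}\label{eq:choice}
A(x)=Lx-f(x),\qquad a_t=LX_t-\beta_t,\qquad\gamma_t=\Sigma(X_t).
\end{equation}

Let $X$ be a solution and let $h=1/n$. We consider schemes of the form
\begin{equation}\label{eq:scheme}
Y_t=X_0+\int_0^t\hat f_{\kappa(s)}ds+\int_0^t\hat\Sigma_{\kappa(s)}dB_s,
\end{equation}
where $\hat f_t$ and $\hat\Sigma_t$ are $\mathcal F_t$-measurable at each grid point $t$.

\begin{assumption}\label{as:scheme}
There are a continuous function $V$ with $V(x)\ge|x|^2+|f(x)|^2+|\Sigma(x)|^2$ and a random variable $\Xi$ such that $E_ZV(X_t+r\Sigma(X_t)Z)\le\Xi$ for $t\le1$ and $r\in[0,3]$. Moreover, for some $p\in[2,p_1)$ and $M>0$,
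\[
\|\Xi^{1/2}\|_p+\Big\|\max_t\big(|\hat f_t|+|\hat\Sigma_t|\big)\Big\|_p\le M,\qquad
\max_t\Big(\|\hat f_t-f(Y_t)\|_p+\|\hat\Sigma_t-\Sigma(Y_t)\|_p\Big)\le M\sqrt h,
\]
where the maxima are taken over the grid points.
\end{assumption}

\begin{thm}[\textbf{Error Bound}]\label{thm:abs}
Let Assumptions \ref{as:absmon} and \ref{as:scheme} hold, and define $\ell_n$ by \eqref{eq:ell} for the map $A$ in \eqref{eq:choice}. Then
\[
\Big\|\sup_{t\le1}|X_t-Y_t|\Big\|_p\le KM\,\frac{\ell_n}{\sqrt n},
\]
where $K$ depends only on $p,p_1,L,\alpha$ and $K_0$.
\end{thm}

\begin{proof}
Since $V$ is continuous, $|\beta_t|^2\le V(X_t)\le\Xi$. So Assumption \ref{as:int} holds after multiplying $V$ and $\Xi$ by constants depending on $L$.

Fix $q\in(p,p_1)$. Write $t=\kappa(s)$, $e=X-Y$ and $\Gamma_s=\Sigma(X_s)-\hat\Sigma_t$. Let $G=\|(\int_0^1|\Gamma_s|^2ds)^{1/2}\|_p$, which is finite. We have
\[
\ip{e_s}{\beta_s-\hat f_t}=\ip{X_s-Y_t}{\beta_s-f(Y_t)}+\ip{X_s-Y_t}{f(Y_t)-\hat f_t}-\ip{Y_s-Y_t}{\beta_s-\hat f_t}.
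\]
We apply \eqref{eq:absmon} to the first term. For the last term, \eqref{eq:choice} and $Y=X-e$ give the identity
\[
-\ip{Y_s-Y_t}{\beta_s-\hat f_t}=D_{t,s}-L|X_s-X_t|^2+\ip{e_s-e_t}{\beta_s-f(X_t)}+\ip{Y_s-Y_t}{\xi_t},
\]
where $\xi_t=\hat f_t-f(X_t)$. By Young's inequality,
\[
2\ip{e_s}{\beta_s-\hat f_t}+(q-1)|\Gamma_s|^2\le K|e_s|^2+r^1_s+r^2_s+r^3_s+r^4_s,
\]
where
\begin{gather*}
r^1_s=K\big(|Y_s-Y_t|^2+|\hat f_t-f(Y_t)|^2+|\hat\Sigma_t-\Sigma(Y_t)|^2+h|\hat f_t||\xi_t|\big),\\
r^2_s=2D_{t,s},\qquad r^3_s=4\sup_{v\le s}V(X_v)^{1/2}\,|e_s-e_t|,\qquad r^4_s=2\ip{\hat\Sigma_t(B_s-B_t)}{\xi_t}.
\end{gather*}
We estimate $R_j=\|\sup_{u\le1}|\int_0^ur^j_sds|\|_{p/2}$ for $j=1,\dots,4$. Assumption \ref{as:scheme} gives $R_1\le KM^2h$, and Theorem \ref{thm:cov} gives $R_2\le KM^2h\ell_n^2$.

For $R_3$, regard $s\mapsto\int_{\kappa(s)}^s\Gamma_vdB_v$ as a stochastic integral with values in the Hilbert space $L^2([0,1];H)$. Its quadratic variation is at most $h\int_0^1|\Gamma_v|^2dv$. The BDG inequality in Hilbert space gives
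\[
\Big\|\int_0^1|e_s-e_{\kappa(s)}|ds\Big\|_p\le Mh+K\sqrt h\,G .
\]
Hence $R_3\le KM^2h+KM\sqrt h\,G$.

For $R_4$, let $I_u=\int_0^u\ip{\xi_{\kappa(v)}}{\hat\Sigma_{\kappa(v)}dB_v}$, so that $r^4_s=2(I_s-I_{\kappa(s)})$. Integration by parts on each step yields
\[
\int_0^u(I_s-I_{\kappa(s)})ds=\int_0^u(\kappa(v)+h-v)\,dI_v-(\kappa(u)+h-u)(I_u-I_{\kappa(u)}).
\]
By the BDG inequality, $R_4\le Kh\|\max_t|\xi_t||\hat\Sigma_t|\|_{p/2}\le KM^2h$.

Lemma \ref{lem:gronwall} now gives
\[
\Big\|\sup_{t\le1}|e_t|\Big\|_p^2+G^2\le KM^2h\ell_n^2+KM\sqrt h\,G,
\]
and the last term is absorbed by Young's inequality.
\end{proof}

\section{Tamed Euler Scheme}\label{sec:tamed}

In this section, we prove the main result. Let $b,\sigma,\sigma^0$ be Borel functions on $\R^d\times\mathcal P_2(\R^d)$, and put $w(x,\mu)=1+|x|+\W(\mu,\delta_0)$. Fix $L>0$ and $\rho\ge0$, and set
\[
\rho_*=\max\{2\rho+1,\ (\rho+1)(1+\rho/2)\}.
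\]

\begin{assumption}\label{as:x0}
$E|X_0|^{p_0}<\infty$ for some $p_0\ge4$ with $p_0>2\rho_*$.
\end{assumption}

\begin{assumption}\label{as:coer}
For all $x\in\R^d$ and $\mu\in\mathcal P_2(\R^d)$,
\begin{gather*}
2x\cdot b(x,\mu)+(p_0-1)\big(|\sigma(x,\mu)|^2+|\sigma^0(x,\mu)|^2\big)\le Lw(x,\mu)^2,\\
|b(x,\mu)|\le L\big\{(1+|x|)^{\rho+1}+\W(\mu,\delta_0)\big\}.
\end{gather*}
\end{assumption}

\begin{assumption}\label{as:mon}
There is $p_1>2$ such that, for all $N$ and all $x,y\in(\R^d)^N$,
\begin{multline*}
\sum_{i=1}^N\Big\{2(x^i-y^i)\cdot\big(b(x^i,\mu^x)-b(y^i,\mu^y)\big)+(p_1-1)|\sigma(x^i,\mu^x)-\sigma(y^i,\mu^y)|^2\\
+(p_1-1)|\sigma^0(x^i,\mu^x)-\sigma^0(y^i,\mu^y)|^2\Big\}\le2L\sum_{i=1}^N|x^i-y^i|^2 .
\end{multline*}
\end{assumption}

Summing \eqref{eq:pointwise} over the particles gives Assumption \ref{as:mon}. The following assumption is used only to remove the logarithm.

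\begin{assumption}\label{as:extra}
One of the following holds.
\begin{itemize}
\item[(a)] For some $\alpha\in(0,1]$ and all $x,\bar x,\mu,\bar\mu$,
\[
|b(x,\mu)-b(\bar x,\bar\mu)|\le L\big(w(x,\mu)+w(\bar x,\bar\mu)\big)^{\rho+1}\big(|x-\bar x|+\W(\mu,\bar\mu)\big)^\alpha.
\]
\item[(b)] $b(x,\mu)=-U'(x)-\int\Phi'(x-y)\mu(dy)+\tilde b(x,\mu)$. Here $U'$ and $\Phi'$ are Borel selections of the subdifferentials of convex functions $U,\Phi:\R^d\to\R$, the map $\Phi'$ is odd, and $\tilde b$ is $L$-Lipschitz in $(x,\mu)$.
\end{itemize}
\end{assumption}

We view \eqref{eq:IPS} as equation \eqref{eq:SDE} in $H=(\R^d)^N$, with inner product $\ip{x}{y}=N^{-1}\sum_ix^i\cdot y^i$ and driving noise $B=(W^1,\dots,W^N,W^0)$. The coefficients are
\[
f(x)^i=b(x^i,\mu^x),\qquad(\Sigma(x)z)^i=\sigma(x^i,\mu^x)z^i+\sigma^0(x^i,\mu^x)z^0 .
\]
Then $|\Sigma(x)|^2=N^{-1}\sum_i(|\sigma|^2+|\sigma^0|^2)(x^i,\mu^x)$, and Assumption \ref{as:mon} is exactly \eqref{eq:absmon}. Solutions of \eqref{eq:IPS} are understood as in Section \ref{sec:abs}.

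The scheme is that of \cite{KNRS}, whose taming follows \cite{Sab}. Put $\vartheta_n(x)=(1+n^{-1/2}|x|^\rho)^{-1}$, and let $b^n=\vartheta_nb$, $\sigma^n=\vartheta_n\sigma$ and $\sigma^{0,n}=\vartheta_n\sigma^0$. With $\mu^{N,n}_t$ the empirical measure of $(X^{i,N,n}_t)_{i\le N}$, define
\begin{multline}\label{eq:tamed}
X^{i,N,n}_t=X^i_0+\int_0^tb^n\big(X^{i,N,n}_{\kappa(s)},\mu^{N,n}_{\kappa(s)}\big)ds+\int_0^t\sigma^n\big(X^{i,N,n}_{\kappa(s)},\mu^{N,n}_{\kappa(s)}\big)dW^i_s\\
+\int_0^t\sigma^{0,n}\big(X^{i,N,n}_{\kappa(s)},\mu^{N,n}_{\kappa(s)}\big)dW^0_s .
\end{multline}
The process $Y=(X^{i,N,n})_{i\le N}$ has the form \eqref{eq:scheme}. For $x\in H$, let
\[
w_i(x)=w(x^i,\mu^x),\qquad\Theta(x)=\Big(\frac1N\sum_{i=1}^N(1+|x^i|^2)^{p_0/2}\Big)^{1/p_0}.
\]
Then $N^{-1}\sum_iw_i^\lambda\le K\Theta^\lambda$ for $0<\lambda\le p_0$. Assumption \ref{as:coer} gives
\begin{equation}\label{eq:growth}
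|b|\le Lw^{\rho+1},\quad|\sigma|+|\sigma^0|\le Kw^{1+\rho/2},\quad|b^n|\le K\sqrt n\,w,\quad|\sigma^n|^2+|\sigma^{0,n}|^2\le K\sqrt n\,w^2 .
\end{equation}
Since $1-\vartheta_n(x)\le n^{-1/2}|x|^\rho$ and $2(2\rho+1)\le p_0$, it follows that at grid points
\begin{equation}\label{eq:consistent}
|\hat f_t|+|\hat\Sigma_t|\le K\Theta(Y_t)^{\rho+1},\qquad|\hat f_t-f(Y_t)|+|\hat\Sigma_t-\Sigma(Y_t)|\le Kn^{-1/2}\Theta(Y_t)^{2\rho+1}.
\end{equation}

The next two results are of a standard kind. We include proofs because $b$ is not assumed to be continuous.

\begin{lem}[\textbf{Moment Bound}]\label{lem:moment}
Under Assumptions \ref{as:x0} and \ref{as:coer}, $\|\max_{j\le n}\Theta(Y_{j/n})\|_q\le K$ for every $q\in[1,p_0)$.
\end{lem}

\begin{proof}
Let $h=1/n$ and $\psi(x)=(1+|x|^2)^{p_0/2}$. For $j\le4$, the $j$-th derivative of $\psi$ has operator norm at most $K(1+|x|)^{p_0-j}$. Fix a particle $i$ and a grid point $t$, and condition on $\mathcal F_t$. Write $x=Y^i_t$ and $w=w_i(Y_t)$. The next increment is $hb^n+\zeta$, where $\zeta$ is a centred Gaussian vector. By \eqref{eq:growth}, $|hb^n|\le Kh^{1/2}w$, and each conditional $L^r$-norm of $\zeta$ is at most $K_rh^{1/4}w$.

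Expand $\psi(x+hb^n+\zeta)$ to third order at $x$. The conditional mean of $hD\psi(x)b^n+\frac12D^2\psi(x)[\zeta,\zeta]$ is at most
\[
\tfrac{p_0}2h(1+|x|^2)^{p_0/2-1}\big\{2x\cdot b^n+(p_0-1)(|\sigma^n|^2+|\sigma^{0,n}|^2)\big\}\le Khw^{p_0},
\]
by coercivity and $\vartheta_n^2\le\vartheta_n\le1$. Terms of odd degree in $\zeta$ have mean zero. The remaining terms involve $(hb^n)^{\otimes2}$, $(hb^n)^{\otimes3}$ or $hb^n\otimes\zeta^{\otimes2}$. Their means, and that of the fourth-order remainder, are at most $Khw^{p_0}$. Averaging over $i$ gives
\[
E[\Theta(Y_{t+h})^{p_0}\mid\mathcal F_t]\le(1+Kh)\Theta(Y_t)^{p_0}.
\]
The maximal inequality for non-negative supermartingales yields $P(\max_j\Theta(Y_{jh})>\lambda)\le K\lambda^{-p_0}$, and the claim follows.
\end{proof}

\begin{prop}[\textbf{Existence and Uniqueness}]\label{prop:exist}
Under Assumptions \ref{as:x0}--\ref{as:mon}, the system \eqref{eq:IPS} has a unique solution $X=(X^{i,N})_{i\le N}$. It is the limit of the schemes \eqref{eq:tamed}, and $\|\sup_{t\le1}\Theta(X_t)\|_q\le K$ for every $q\in[1,p_0)$.
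\end{prop}

\begin{proof}
Uniqueness was noted in Section \ref{sec:abs}. Let $Y$ and $Y'$ be the schemes with $n$ and $n'\ge n$ steps, and mark all objects belonging to $Y'$ by a prime. Put $e=Y-Y'$ and $z_s=e_s-(Y_{\kappa(s)}-Y'_{\kappa'(s)})$. Apply \eqref{eq:absmon} to the points $Y_{\kappa(s)}$ and $Y'_{\kappa'(s)}$, and use \eqref{eq:consistent}. The hypothesis of Lemma \ref{lem:gronwall} then holds for any fixed $q\in(2,p_1)$, with
\[
r_s=K|z_s|^2+2|z_s||\hat f_{\kappa(s)}-\hat f'_{\kappa'(s)}|+Kn^{-1}\big(\Theta(Y_{\kappa(s)})+\Theta(Y'_{\kappa'(s)})\big)^{4\rho+2}.
\]
By Lemma \ref{lem:moment}, $Er_s\le Kn^{-1/2}$. So the schemes converge in $L^2(\Omega;C([0,1];H))$ to a continuous adapted process $X$. Pass to a subsequence that converges uniformly almost surely. Fatou's lemma gives the moment bound. By \eqref{eq:consistent} and the continuity of $\Sigma$, the stochastic integrals converge in probability to $\int\Sigma(X)dB$.

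The processes $f(Y_{\kappa(\cdot)})$ are bounded in $L^2(\Omega\times[0,1];H)$. Along a further subsequence, they converge weakly to a progressively measurable process $\beta$. By \eqref{eq:consistent}, $dX=\beta dt+\Sigma(X)dB$. By Mazur's lemma, suitable convex combinations of tails of this sequence converge to $\beta$ almost everywhere. Since $Y_{\kappa(s)}\to X_s$, this shows that $\beta_s\in\mathbf F(X_s)$ almost everywhere.
\end{proof}

We come to the main result of the paper.

\begin{thm}[\textbf{Rate of Convergence}]\label{thm:main}
Let Assumptions \ref{as:x0}, \ref{as:coer} and \ref{as:mon} hold, and let $2\le p<\min\{p_1,p_0/\rho_*\}$. Then, for all $n$ and $N$,
\begin{equation}\label{eq:main}
\bigg\|\sup_{t\le1}\Big(\frac1N\sum_{i=1}^N|X^{i,N}_t-X^{i,N,n}_t|^2\Big)^{1/2}\bigg\|_p+\max_{i\le N}\,\sup_{t\le1}\big\|X^{i,N}_t-X^{i,N,n}_t\big\|_2\le K\,\frac{(1+\log n)^2}{\sqrt n}.
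\end{equation}
If Assumption \ref{as:extra} also holds, the right side can be replaced by $K/\sqrt n$. The constant $K$ depends only on $p,p_0,p_1,L,\rho,E|X_0|^{p_0}$ and, in case (a), on $\alpha$.
\end{thm}

\begin{proof}
In case (a) of Assumption \ref{as:extra}, the stated bound also holds with exponent $0$, by \eqref{eq:growth}. It therefore holds with every exponent between $0$ and $\alpha$, and we may assume that $p\rho_*<(1-\alpha)p_0$. In the other cases, put $\alpha=0$. Define
\[
\lambda=\frac{2(\rho+1)}{1-\alpha},\qquad V(x)=\frac KN\sum_{i=1}^Nw_i(x)^\lambda .
\]
For large $K$, \eqref{eq:growth} gives $V(x)\ge|x|^2+|f(x)|^2+|\Sigma(x)|^2$. It also gives, for $r\le3$,
\[
E_ZV(x+r\Sigma(x)Z)\le\frac KN\sum_{i=1}^Nw_i(x)^{\lambda(1+\rho/2)}\le K\Theta(x)^{\lambda(1+\rho/2)}.
\]
Take $\Xi=K\sup_t\Theta(X_t)^{\lambda(1+\rho/2)}$. We have $p\lambda(1+\rho/2)/2<p_0$ and $p(2\rho+1)<p_0$. So Proposition \ref{prop:exist}, Lemma \ref{lem:moment} and \eqref{eq:consistent} show that Assumption \ref{as:scheme} holds with $M\le K$. Theorem \ref{thm:abs} now bounds the first term in \eqref{eq:main}. The schemes are symmetric in the particles and converge to $X$, so the pairs $(X^{i,N},X^{i,N,n})$ are identically distributed. Hence the second term is at most the first.

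It remains to show that $\ell_n=1$ under Assumption \ref{as:extra}. In case (a), Young's inequality gives
\[
v^{2\rho+2}\delta^{2\alpha}\le h^\alpha\big(v^\lambda+h^{-1}\delta^2\big),\qquad v,\delta\ge0,\ h\in(0,1].
\]
Use this with $v=w_i(x)+w_i(y)$ and $\delta=|x^i-y^i|+\W(\mu^x,\mu^y)$, and average over $i$. This proves the inequality in (H$_\alpha$) for $f$. Since $h^{\alpha-1}\ge1$, it also holds for $A(x)=Lx-f(x)$. In case (b), condition (G) holds with
\[
\varphi(x)=\frac1N\sum_iU(x^i)+\frac1{2N^2}\sum_{i,j}\Phi(x^i-x^j),\qquad A_0(x)^i=U'(x^i)+\frac1N\sum_j\Phi'(x^i-x^j),
\]
where $A_0(x)\in\partial\varphi(x)$ because $\Phi'$ is odd.
\end{proof}

\begin{rem}
Our $\rho$ is half of the exponent denoted by $\rho$ in \cite{KNRS}. For $\rho\le1$, the upper limit on $p$ is the same as in \cite[Theorem 3.1]{KNRS}. For $\rho>1$, more moments are needed here, because the drift is evaluated at the auxiliary points $X_t+r\gamma_tZ$.
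\end{rem}

\begin{cor}[\textbf{Approximation of the McKean--Vlasov Equation}]\label{cor:MV}
Let Assumptions \ref{as:x0} and \ref{as:coer} hold with $p_0>4$. Suppose that $b$ is continuous and that \eqref{eq:pointwise} holds with $p_1>2$. Let $X^i$ solve \eqref{eq:MV} with data $(X^i_0,W^i,W^0)$. Then
\[
\max_{i\le N}\,\sup_{t\le1}E\big|X^i_t-X^{i,N,n}_t\big|^2\le K\Big(\phi_d(N)+\frac{(1+\log n)^4}{n}\Big),
\]
where $\phi_d(N)$ equals $N^{-1/2}$, $N^{-1/2}\log(1+N)$ or $N^{-2/d}$ according as $d<4$, $d=4$ or $d>4$. Under Assumption \ref{as:extra}, the factor $(1+\log n)^4$ can be omitted.
\end{cor}

\begin{proof}
Theorem 2.1 and Proposition 2.1 of \cite{KNRS} require only a moment of order $p_0>4$, coercivity, \eqref{eq:pointwise} with $p_1=2$, and continuity of $b$ in $x$. They state that \eqref{eq:MV} has a unique strong solution and that $\sup_tE|X^i_t-X^{i,N}_t|^2\le K\phi_d(N)$. Combine this with Theorem \ref{thm:main}.
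\end{proof}

For ordinary SDEs, localisation removes all growth and moment conditions.

\begin{cor}[\textbf{Local Monotonicity}]\label{cor:local}
Let $f$ and $\Sigma$ be Borel and locally bounded on $\R^d$. Suppose that, for some $p_1>2$, \eqref{eq:absmon} holds on every ball, with $L$ depending on the ball. Let $X$ be a solution of \eqref{eq:SDE} on $[0,1]$, and let $Y^n$ be the Euler--Maruyama scheme without taming. Then
\[
\frac{\sqrt n}{(1+\log n)^2}\,\sup_{t\le1}|X_t-Y^n_t|
\]
is bounded in probability. If $\Sigma$ is also locally Lipschitz, then $n^\theta\sup_{t\le1}|X_t-Y^n_t|\to0$ almost surely for every $\theta<1/2$.
\end{cor}

\begin{proof}
Fix $R>0$. Let $\chi:\R^d\to[0,1]$ be Lipschitz, with $\chi=1$ on $\{|x|\le R+1\}$ and $\chi=0$ on $\{|x|\ge R+2\}$. The maps $\tilde f=\chi^2f$ and $\tilde\Sigma=\chi\Sigma$ are bounded. For $|x|,|y|\le R+3$,
\begin{align*}
\tilde f(x)-\tilde f(y)&=\chi(x)^2\big(f(x)-f(y)\big)+O(|x-y|),\\
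\tilde\Sigma(x)-\tilde\Sigma(y)&=\chi(x)\big(\Sigma(x)-\Sigma(y)\big)+O(|x-y|).
\end{align*}
For all other pairs, either $\chi(x)=\chi(y)=0$ or $|x-y|\ge1$. Hence $(\tilde f,\tilde\Sigma)$ satisfies \eqref{eq:absmon} globally, with any exponent in $(2,p_1)$.

Let $\tilde X$ be the solution for these coefficients with initial value $X_0\mathbf 1_{\{|X_0|\le R\}}$. It exists by Proposition \ref{prop:exist} with $N=1$. Let $\tilde Y^n$ be its Euler--Maruyama scheme. Theorem \ref{thm:abs}, with $V(x)=K(1+|x|^2)$, gives
\[
\Big\|\sup_{t\le1}|\tilde X_t-\tilde Y^n_t|\Big\|_p\le K_Rn^{-1/2}(1+\log n)^2,\qquad2\le p<p_1.
\]
If $\Sigma$ is locally Lipschitz, then $p_1$ can be taken arbitrarily large. The Borel--Cantelli lemma then gives the almost sure rate for $\tilde Y^n$.

By the uniqueness argument up to an exit time, $X=\tilde X$ on the event $\{\sup_t|X_t|<R\}$. On this event, $Y^n=\tilde Y^n$ whenever $\sup_t|\tilde X_t-\tilde Y^n_t|<1$. Letting $R\to\infty$ proves both claims.
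\end{proof}

\section{Examples}\label{sec:ex}

We give three equations that violate \eqref{eq:polyLip} and allow degenerate noise, followed by the lower bound. In each example, $X_0$ is bounded and $\sgn0=0$.

\medskip\noindent
\textbf{Example 1. (Double Well with Common Noise, Friction and Rank-based Attraction).}
We modify the third example of \cite{KNRS} and take $d=1$,
\[
b(x,\mu)=x-x^3-\sgn(x-1)-\int\sgn(x-y)\,\mu(dy),\qquad\sigma(x)=\sigma^0(x)=\frac{1-x^2}{10}.
\]
The interaction kernel is discontinuous, and the drift jumps at a point where both noises vanish. Since $x^2+xy+y^2\ge\frac34(x+y)^2$, the assumptions hold with $\rho=2$, $p_0=101$ and $p_1=76$. Assumption \ref{as:extra}(b) holds with $U(x)=x^4/4+|x-1|$ and $\Phi(x)=|x|$. The error is $O(n^{-1/2})$ for $p\le16$, uniformly in $N$.

\medskip\noindent
\textbf{Example 2. (Non-smooth Saddle-point Dynamics).}
Let $\Lambda(x_1,x_2)$ have polynomial growth and be convex in $x_1\in\R^{d_1}$ and concave in $x_2\in\R^{d_2}$. Let $\Lambda_1$ and $\Lambda_2$ be Borel selections of its subgradient in $x_1$ and its supergradient in $x_2$. The map $(\Lambda_1,-\Lambda_2)$ is monotone and has polynomial growth. In general, it is neither continuous nor a gradient. Take $b=(-\Lambda_1,\Lambda_2)+\tilde b$, where $\tilde b$, $\sigma$ and $\sigma^0$ are arbitrary Lipschitz functions of $(x,\mu)$. By Theorem \ref{thm:main} and Remark \ref{rem:lip}, the error is $O(n^{-1/2}\log n)$ in every $L^p$, uniformly in $N$.

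\medskip\noindent
\textbf{Example 3. (H\"older Drift and Diffusion).}
Let $d=1$, $\alpha\in(0,1)$, $b(x)=-c\sgn(x)|x|^\alpha$, $\sigma(x)=|x|^{(1+\alpha)/2}$ and $\sigma^0=0$. By the Cauchy--Schwarz inequality,
\[
|\sigma(x)-\sigma(y)|^2\le(x-y)\int_y^x\sigma'(z)^2dz=-\frac{(1+\alpha)^2}{4\alpha c}(x-y)\big(b(x)-b(y)\big).
\]
So Assumption \ref{as:mon} holds whenever $8\alpha c>(1+\alpha)^2$. The $L^2$-error is then $O(n^{-1/2})$, however small $\alpha$ is.

\medskip\noindent
\textbf{Example 4. (Optimality).}
This is the example of Clark and Cameron \cite{CC}. Take $d=2$, $X_0=0$, $b=0$, $\sigma=(1,0)^*$ and $\sigma^0(x)=(0,x_1)^*$. All assumptions of Section \ref{sec:tamed} hold, and the second component of $X^{i,N}_1$ is $\int_0^1W^i_sdW^0_s$. Subtract its conditional expectation given the values of all the Wiener processes on the grid. What remains is a sum of $n$ independent L\'evy areas, each of variance $1/(4n^2)$. Thus every approximation built from these values has $L^2$-error at least $1/(2\sqrt n)$, and the order in Theorem \ref{thm:main} cannot be improved.

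\end{document}
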